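\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\yc}{y_{\rm cut}}
\newcommand{\ka}{\kappa}
\newcommand{\kh}{\hat\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\qq}{{q\bar q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf Electron-Positron Annihilation into Four Geneva Jets
at Next-to-Next-to-Double-Logarithmic Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We resum the rate for $e^+e^-$ annihilation into four jets, and into any
other number of jets, in the Geneva algorithm. The three highest powers of
$\ln\yc$ are obtained at every order in $\alpha_s$, with their exact
dependence on the numbers of colors and flavors. The resummation is possible
because, in this algorithm, absorption of a parton by a much harder one is a
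transitive relation. We give the four-jet coefficients explicitly through
$\cO(\alpha_s^4)$, one order beyond the published results for this algorithm.
\end{abstract}

The fraction $R_n$ of $e^+e^-$ annihilation events that contain $n$ jets is
one of the most direct probes of QCD radiation. Signer and Dixon~\cite{SD}
computed $R_4$ at $\cO(\alpha_s^3)$, up to terms of relative order $1/N_c^2$,
for the JADE, E0, Durham and Geneva algorithms. The remaining color terms soon
followed~\cite{DS,NT}. The $\cO(\alpha_s^3)$ coefficients have since been
tabulated for many algorithms~\cite{W}, and the Durham four-jet rate has
recently reached $\cO(\alpha_s^4)$~\cite{NNLO}. When the resolution parameter
$\yc$ is small, however, each order brings two more powers of $\ln\yc$, and no
fixed order is adequate. In the Durham algorithm the two highest powers were
resummed for all $R_n$ in ref.~\cite{Durham}. More accurate resummations exist
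for the two-jet rate~\cite{BMMZ}, for resolution scales in events with several
hard jets~\cite{BPRS}, and for the mean number of Cambridge jets, where the
three highest powers are known~\cite{MSS}.

Resummation is needed earliest in the Geneva algorithm~\cite{BKSS}, whose
$\cO(\alpha_s^3)$ four-jet rate already fails to describe the data for
$\yc\lesssim0.02$~\cite{SD,DS}. This algorithm adds the four-momenta of the
pair with the smallest
\begin{equation}
y_{ij}=\frac89\,\frac{E_iE_j(1-\cos\theta_{ij})}{(E_i+E_j)^2}\,,
\label{measure}
\end{equation}
and continues until every $y_{ij}$ exceeds $\yc$. The measure avoids the
clustering of independently emitted soft gluons that spoils exponentiation in
the JADE algorithm~\cite{BS}. Even so, it is not recursively infrared and
collinear safe, and the general resummation formula of ref.~\cite{BSZ} misses
terms of order $\alpha_s^k\ln^k\yc$ in its two-jet rate. We know of no
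resummation of the Geneva multi-jet rates that includes gluon branching, even
at leading logarithmic accuracy. In this letter we resum the three highest
towers of logarithms in every $R_n$.

Let $Q$ be the center-of-mass energy, $a=\alpha_s(Q)/2\pi$ the
$\overline{\rm MS}$ coupling, and $L=\ln[16/(9\yc)]$. We write
\begin{equation}
R_n=\sum_k a^k\left[h_{nk}^{(0)}L^{2k}+h_{nk}^{(1)}L^{2k-1}
+h_{nk}^{(2)}L^{2k-2}+\cO(L^{2k-3})\right],
\end{equation}
and determine $h^{(0,1,2)}_{nk}$ for all $n$ and $k$. These are the
double-logarithmic (DL), next-to-DL (NDL) and next-to-next-to-DL (NNDL) terms.
The result is the generating function $\Phi(u)=\sum_nu^nR_n$ given in
Eqs.~(\ref{master})--(\ref{event}). No expansion in $1/N_c$ is made.

Two kinds of contribution are left out:
\par\noindent
1. Power corrections, whether they come from $\yc$, from quark masses or from
hadronization.
\par\noindent
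2. Singlet terms, in which the vector boson couples to different quark lines
in the amplitude and its conjugate. They are very small at fixed
order~\cite{DS}.

\medskip
As in other resummations, we rely on unitarity and on the soft and collinear
factorization of QCD amplitudes~\cite{BCM,CG}. A soft gluon, summed over its
subsequent branchings, is emitted with coupling $a(t)(1+aK)$, where
$t=\ln(Q^2/k_T^2)$~\cite{CMW}. To the accuracy needed here,
\begin{equation}
a(t)=a\,[1+abt+(abt)^2],\quad b=\tfrac{11}6C_A-\tfrac13N_f,\quad
K=\left(\tfrac{67}{18}-\tfrac{\pi^2}6\right)C_A-\tfrac59N_f .
\end{equation}
We organize the corrections by the power counting that ref.~\cite{MSS} used
for the mean multiplicity. Each emission supplies one logarithm from its
energy and one from its angle. One power of $L$ is lost whenever two energies
are comparable, two angles are comparable, or some $y_{ij}$ is comparable to
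$\yc$. We say that each such coincidence costs one unit. A factor $abt$ also
costs one unit, as does a derivative with respect to a logarithmic variable.
A loop correction without logarithms costs two. Away from a coincidence its
effect falls exponentially in the logarithmic variables, so the remaining
factors may be Taylor expanded about it. We must find everything that costs at
most two units.

The first task is to count the jets without following the clustering sequence.
Define $\la_{ij}=\ln[8(1-\cos\theta_{ij})/(9\yc)]$, so that $\la_{ij}=L$ for
opposite directions. Replace any group of partons with comparable energies and
$e^{\la_{ij}}\ll1$ by their sum. For the partons that remain, write $j\prec i$
if $E_j<E_i$ and $y_{ij}<\yc$. We claim that
\begin{quote}
\it the number of jets equals the number of partons $j$ for which there is no
$i$ with $j\prec i$, except in configurations that cost at least three units.
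\end{quote}

To see this, put $d_{ij}=e^{\la_{ij}/2}$ and
$\sigma_{ij}=\frac12\ln(E_i/E_j)$. The condition $y_{ij}<\yc$ becomes
$d_{ij}<2\cosh\sigma_{ij}$. Since $d_{ij}$ is proportional to a chord of the
unit sphere, it obeys the triangle inequality. Suppose first that no pair has
both comparable energies and $d_{ij}\sim1$. Then $j\prec i$ implies that
$\sigma_{ij}$ is large. If $j\prec i\prec h$, we have
\begin{equation}
d_{hj}<2\cosh\sigma_{hi}+2\cosh\sigma_{ij}<2\cosh(\sigma_{hi}+\sigma_{ij}),
\end{equation}
where the last step holds once both $\sigma$'s exceed 1. Hence $\prec$ is
transitive. Absorbing $j$ changes $E_i$ by a fraction $e^{-2\sigma_{ij}}$ and
moves $i$ by $d\lesssim e^{-\sigma_{ij}}$, while all thresholds lie at
$d\ge2$. Each clustering therefore just deletes the softer parton. A maximal
element of $\prec$ is never deleted. Any other parton lies below a maximal
one, by transitivity, so the algorithm cannot stop while it survives.

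The initial replacement of narrow groups is legitimate because their internal
$y_{ij}$ are far below $\yc$. Before any pair near $\yc$ is examined, such a
group has either merged or lost a member to a much harder parton. In the
second case its other members are absorbed too, as their sum would have been.
Finally, a pair with comparable energies and $d_{ij}\sim1$ already costs two
units. There is then no further coincidence, and merging the pair moves no
other distance across $\yc$. The pair gives no jet if a harder parton absorbs
it, and otherwise one or two according to its own $y_{ij}$. This establishes
the claim.

Now let the branching angles be strongly ordered, with arbitrary energies.
Consider a branching with angular variable $\la$. All partons in the softer
branch are at the same angle from all those in the harder branch. As $y_{ij}$
falls with the larger energy, only the most energetic parton of the harder
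branch matters; we call it the leader. It absorbs whatever in the softer
branch has energy below $E_{\rm lead}e^{-\la}$. The softer branch sets no
threshold for the harder one, whose own leader sets a higher threshold from a
smaller angle. A branch thus depends on the rest of the event only through the
largest threshold $\omega$ it has inherited. Rotating a branch about its axis
does not alter the count, so spin correlations average out.

Let $\Phi_i(\ve,\ka,\la)$ be the mean of $u^n$ for a branch of type $i=q,g$
with opening angle $\la$ and energy $E$, where $\ve=\ln(Q/2E)$ and
$\ka=\ln(E/\omega)$. It equals 1 for $\ka<0$, and $u$ for $\la\le0<\ka$. If we
set $E_{\rm lead}=E$ for the moment, then
\begin{align}
\partial_\la\Phi_i={}&\sum_{jk}\int_0^{1/2}\!dz\;a(t+2x)\,P_{i\to jk}(z)\,
\Theta(\la-x-\bar x)\nonumber\\
&\times\left[\Phi_j(\ve+\bar x,\ka-\bar x,\la)\,\Phi_k(\ve+x,\kh-x,\la)
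-\Phi_i(\ve,\ka,\la)\right].
\label{branch}
\end{align}
Here $z$ is the energy fraction of the softer parton $k$, and
\[
\bar z=1-z,\quad x=-\ln z,\quad \bar x=-\ln\bar z,\quad
\kh=\min(\ka,\la),\quad t=2\ve+L-\la .
\]
Generating functions with separate energy and angle variables also describe
algorithms with a fixed energy cut~\cite{GSGW}. The new feature is $\kh$,
through which the cascade itself generates the cut.

At DL accuracy $\Phi_g$ reduces to a function $\phi(\ka,\la)$, and $\Phi_q$
to $\phi_q=u(\phi/u)^{C_F/C_A}$, where
\begin{equation}
\phi=u\exp\left[2C_Aa\,\cI(\phi-1)\right],\qquad
\cI f=\int_0^\la\!d\la'\int_0^{\min(\ka,\la')}\!d\ka'\,f(\ka',\la').
\label{DL}
\end{equation}
The derivative $\partial_\ka\phi$ is continuous at $\ka=\la$ and vanishes for
$\ka\ge\la$.

To go further we need three moments for each splitting channel $c$:
\begin{equation}
B_c=-\int_0^1\!dz\,\tilde P_c\,,\qquad n_c=\int_0^1\!dz\,x\tilde P_c\,,\qquad
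m_c=\int_0^{1/2}\!dz\,\bar xP_c\,,
\end{equation}
where $\tilde P_c=P_c\,\Theta(\frac12-z)-2C_c/z$, and $C_c=C_F,C_A,0$ for
$c=q,gg,\qq$. The channel $c=q$ is the sum of $q\to qg$ and $q\to gq$. With
$e_c=m_c+n_c$, elementary integration gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
c&q&gg&\qq\\ \hline
P_c&C_F(\frac2{z\bar z}-3)&2C_A(\frac1{z\bar z}-2+z\bar z)&N_f(1-2z\bar z)\\
B_c&\frac32C_F&\frac{11}6C_A&-\frac13N_f\\
m_c&C_F(\frac{\pi^2}6-\frac32+\frac32\ln2)&
C_A(\frac{\pi^2}6-\frac{131}{72}+\frac{11}6\ln2)&
N_f(\frac{23}{72}-\frac13\ln2)\\
e_c&C_F(\frac{\pi^2}3-3)&C_A(\frac{\pi^2}3-\frac{67}{18})&\frac{13}{18}N_f
\end{array}
\]
The $m_c$ are known from the energy loss of the hardest small-radius
jet~\cite{DDSS}, and similar moments appear in ref.~\cite{MSS}. A subscript $g$
on $m$, $n$ or $e$ denotes the sum over $gg$ and $\qq$. We also set $C_g=C_A$,
$Z_q=Z_{gg}=\Phi_g$ and $Z_\qq=\Phi_q^2/\Phi_g$.

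Split the kernel of Eq.~(\ref{branch}) into $2C_c/z$ and $\tilde P_c$. The
second part costs one unit. At lowest order in $x$ and $\bar x$ it adds
$-a(t)\sum_cB_c(Z_c-1)$ to $\partial_\la\ln\Phi_i$, the sum running over the
channels of $i$. A hard splitting can cost a second unit, other than through
the coupling or by iteration, in four ways.

\smallskip\noindent
1. The daughters have less energy than the parent. The terms linear in $x$ and
$\bar x$ add $-\frac a2\,\partial_\ka(e_{gg}\phi^2+e_\qq\phi_q^2)$ to
$\partial_\la\Phi_g$. The corresponding quark term is not needed. It vanishes
for $\ka\ge\la$, and a quark with $\ka<\la$ comes from $g\to\qq$, which costs
another unit.

\smallskip\noindent
2. The splitting has $\la=\cO(1)$. The bracket in Eq.~(\ref{branch}) is then
$u^2-u$. For large $\Lambda$,
\[
\int_0^\Lambda\!d\la\int_0^{1/2}\!dz\,P_c\,\Theta(\la-x-\bar x)
=C_c\Lambda^2-B_c\Lambda-e_c\,.
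\]
The first two terms are already included. The last adds $ae_i(1-u)$ to
$\ln\Phi_i$.

\smallskip\noindent
3. The parent is a soft gluon with $\ka=\cO(1)$, so that the splitting can take
both daughters below threshold. The bracket is $1-u$ for $0<\ka<\bar x$, zero
for $\bar x<\ka<x$, and $u^2-u$ for $\ka>x$. Its $z$ integral has so far been
approximated by $(u^2-u)(2C_A\ka-b)$. The difference, integrated over $\ka$
and over the angle of the splitting, is $a\la(1-u)(m_g+un_g)$. It enters the
equation of the parton $i$ that emitted the gluon, multiplied by $2C_ia$.

\smallskip\noindent
4. The splitting degrades a leader, so that $\chi=\ln(E/E_{\rm lead})>0$. For
$\la<\ka$ a soft branch then has $\kh=\la+\chi$. This adds
$2C_ia[\phi(\la,\la)-1]\Psi_i$ to $\partial_\la\Phi_i$, where $\Psi_i$ is the
mean of $\chi u^n$ in the harder branch. To lowest order $\chi$ is the
$\bar x$ of a single splitting with $0<\la'<\la$. Thus
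$\partial_\la\Psi_i=\Psi_i\,\partial_\la\ln\Phi_i+a\Phi_i\sum_cm_cZ_c$, and
$\Psi_i/\Phi_i=a\int_0^\la d\la'\sum_cm_cZ_c$.

\medskip
It remains to relax the ordering of angles. Let a parton $p$, a much softer
gluon 1 and a still softer gluon 2 lie at comparable small angles, and let 0
denote the rest of the event. Gluon 2 is emitted with weight
\[
-2a\sum_{k<l}{\bf T}_k\!\cdot\!{\bf T}_l\;w_{kl}\,
\frac{dE_2}{E_2}\frac{d^2\theta_2}{\pi},\qquad
w_{p1}=\frac{\theta_{p1}^2}{\theta_{p2}^2\theta_{12}^2},\qquad
w_{k0}=\frac1{\theta_{k2}^2}.
\]
Eq.~(\ref{branch}) replaces $w_{p1}$ by $1/\theta_{p2}^2$ and
$1/\theta_{12}^2$ in cones of radius $\theta_{p1}$ about $p$ and 1. For
emission from $p$ it also replaces $\theta_{12}$ by
$\max(\theta_{p1},\theta_{p2})$, and likewise with $p\leftrightarrow1$. Outside
small cones of radius $\delta$, both forms of $w_{p1}$ integrate to
$2\ln(\theta_{p1}^2/\delta^2)$; this is the usual angular
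ordering~\cite{BCM}. At DL accuracy gluon 2 carries the same $\phi$ whichever
parton emits it. One angular coincidence therefore gives no correction, even if
$p$ and 1 have comparable energies or a second unit is spent elsewhere.

The replacement also preserves the first moments of $\ln\theta_{p2}^2$ and
$\ln\theta_{12}^2$, dipole by dipole. For $w_{p0}$ this holds because the
azimuthal average of $\ln\theta_{12}^2$ about $p$ is
$\ln\max(\theta_{p1}^2,\theta_{p2}^2)$. For $w_{p1}$, averaging about $p$ at
fixed $\vartheta=\theta_{p2}^2/\theta_{p1}^2$ leaves the difference
\begin{equation}
\int_0^\infty\!d\vartheta\left[\frac1{\vartheta|1-\vartheta|}
-\frac{\Theta(1-\vartheta)}{\vartheta}\right]\ln\vartheta
=-\frac{\pi^2}6+\frac{\pi^2}6=0 .
\end{equation}
The other cases follow from $p\leftrightarrow1$. Two possible NNDL effects
vanish as a result. One is the variation of the threshold for gluon 2 and its
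descendants, which depends on its direction only through $\ln\theta_{p2}^2$.
The other is a third, softer gluon at a comparable angle. Its integrated rate,
real or virtual, is linear in $\ln\theta_{p1}^2$, $\ln\theta_{p2}^2$ and
$\ln\theta_{12}^2$. The coefficients are color matrices, but the moments agree
for each dipole, so the cancellation holds for any $N_c$.

A correction does arise when two soft partons have comparable energies as well
as comparable angles. Let $\eta$ and $\varphi$ be their differences in rapidity
and azimuth about $p$, and $v=\ln(k_{T2}/k_{T1})$. Put
\[
V=\cosh\eta-\cos\varphi,\qquad W=\cosh v+\cosh\eta,\qquad
U=\frac1{VW}-\frac{\sinh^2\eta}{V^2W^2}.
\]
Divide the correlated double-soft distributions of ref.~\cite{CG} by the
one-gluon distribution. With measure $a\,dv\,d\eta\,d\varphi/2\pi$ they are
\begin{equation}
\qq:\ \ \frac{N_f}4\,U,\qquad
gg:\ \ C_A\left[\frac{\cos\varphi}V-\frac{\cos\varphi\cosh\eta}{2VW}
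-\frac1{4VW}-\frac U4\right].
\end{equation}
We integrate them outside the disc $R^2=\eta^2+\varphi^2<\delta^2$.
Eq.~(\ref{branch}) reproduces the terms in $\ln\delta$ and gives no constant.
The azimuthal averages of $1/V$, $1/V^2$ and $\cos\varphi/V$ are
$1/\sinh\eta$, $\cosh\eta/\sinh^3\eta$ and $\coth\eta-1$, for $\eta>0$. Also
$\int dv/W=2\eta/\sinh\eta$, and $\int dv/W^2$ follows by differentiation.
Outside the strip $|\eta|<\delta$ we find
\begin{align*}
\int U&=4\int_\delta^\infty\!d\eta\,\frac{\sinh\eta\cosh\eta-\eta}{\sinh^4\eta}
=\frac{20}9-\frac83\ln2\delta,\\
\int\frac1{VW}&=4\int_\delta^\infty\!\frac{\eta\,d\eta}{\sinh^2\eta}
=4-4\ln2\delta,\\
\int\frac{\cos\varphi\cosh\eta}{VW}
&=4\int_\delta^\infty\!d\eta\,\eta\coth\eta\,(\coth\eta-1)
=4-\frac{\pi^2}3-4\ln2\delta .
\end{align*}
The term $\cos\varphi/V$ gives $-2\ln2\delta$ at each fixed energy ratio. For a
singularity $(f_0+f_2\cos2\psi)\,d\ln R^2\,d\psi/2\pi$, with $\eta=R\cos\psi$,
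passing from the strip to the disc adds $2f_0\ln2-f_2$. This turns each
$\ln2\delta$ into $\ln\delta$. It also adds $\frac23$ to $\int U$, the only term
with $f_2\ne0$. The constants are therefore
\begin{equation}
D_\qq=\tfrac{13}{18}N_f,\qquad
D_{gg}=\left(\tfrac{\pi^2}6-\tfrac{67}{18}\right)C_A,\qquad
D\equiv D_{gg}+D_\qq\,,
\end{equation}
which also enter the mean multiplicity of ref.~\cite{MSS}. The inclusive rate
is already fixed by $K$, so they multiply $\phi_q^2-\phi$ and $\phi^2-\phi$.

The last region is that of angles of order one. A soft gluon at angle
$\theta<\pi/2$ from the quark is distributed uniformly in
$\la=L+\ln\tan^2(\theta/2)$, as Eq.~(\ref{branch}) assumes. The dipole integral
above holds on the sphere with $\theta^2\to2(1-\cos\theta)$. Softer radiation
from the $q\bar qg$ system therefore has a total rate proportional to
$2C_FL+C_A(\la_{qg}+\la_{\bar qg}-L)$, plus a constant. The effective opening
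angle of the gluon branch is thus $\la-2\xi$, where $\xi=\ln(1+e^{\la-L})$ and
$\int_{-\infty}^Ld\la\,\xi=\pi^2/12$. Each hemisphere then adds
$-\frac{\pi^2}3aC_F\int_0^Ld\ka\,\partial_\la\phi$ to $\ln\Phi$.

The shift in the threshold of this gluon and the emission of a hard gluon at
large angle both give multiples of $a[\phi(L,L)-1]$. Their sum is fixed by the
first-order rate. For three partons, Eq.~(\ref{measure}) reads
$y_{ij}=\frac{16}9w/(1+w)^2$ with $w=(p_i+p_j)^2/Q^2$. Up to power corrections,
$R_3$ at this order is therefore the JADE rate~\cite{KL} at resolution $e^{-L}$,
namely $aC_F(2L^2-3L+\frac52-\frac{\pi^2}3)$. Item 2 supplies $-2ae_q$ of the
constant, which leaves $2aC_F(\frac{\pi^2}6-\frac74)$.

\medskip
We can now state the result. Collecting all terms, we have for $\ka,\la>0$
\begin{align}
\partial_\la\ln\Phi_i={}&2C_i(1+aK)\int_0^{\kh}\!dx\,a(t+2x)
\left[\Phi_g(\ve+x,\kh-x,\la)-1\right]\nonumber\\
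&-a(t)\sum_cB_c(Z_c-1)
-\delta_{ig}\,\frac a{2\phi}\,\partial_\ka\!\left(e_{gg}\phi^2+e_\qq\phi_q^2\right)
\nonumber\\
&+2C_ia^2\Big\{\la(1-u)(m_g+un_g)
+\Theta(\ka-\la)\,[\phi(\la,\la)-1]\int_0^\la\!d\la'\sum_cm_cZ_c
\nonumber\\
&\qquad\qquad+\int_0^{\kh}\!d\ka'
\left[D_{gg}\phi^2+D_\qq\phi_q^2-D\phi\right](\ka',\la)\Big\}.
\label{master}
\end{align}
Inside the braces $Z_c$ takes its DL value at $(\la',\la')$. The initial
condition is
\begin{equation}
\ln\Phi_i(\ve,\ka,0)=\ln u+ae_i(1-u),
\end{equation}
and the generating function of the whole event is
\begin{equation}
\ln\Phi(u)=2\ln\Phi_q(0,L,L)
+2aC_F\Big\{\Big(\frac{\pi^2}6-\frac74\Big)[\phi(L,L)-1]
-\frac{\pi^2}3\int_0^L\!d\ka\,\partial_\la\phi(\ka,L)\Big\}.
\label{event}
\end{equation}

Since $\Phi_i=\cO(u)$, these equations are solved by quadratures, one power of
$u$ at a time. Writing $\ln(\Phi/u^2)=-S+ur_1+u^2r_2+\dots$, we obtain
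\begin{equation}
R_2=e^{-S},\qquad R_3=r_1e^{-S},\qquad
R_4=\left(\tfrac12r_1^2+r_2\right)e^{-S}.
\label{rates}
\end{equation}
Setting $u=0$ gives the complete NNDL exponent,
\begin{equation}
\frac S{C_F}=a\left(2L^2-3L+\tfrac52-\tfrac{\pi^2}3\right)
+a^2\left[2bL^3+\left(2K-\tfrac32b-2m_g\right)L^2\right]+\tfrac73a^3b^2L^4 .
\label{S}
\end{equation}
The term in $m_g$ is the first of the corrections anticipated in
ref.~\cite{BSZ}.

For $r_1$ and $r_2$ we need $\Phi_g=ue^{-S_g}(1+u\rho+\dots)$, and
$\Phi_q=ue^{-S_q}+\dots$ to NDL accuracy. Take $\ka\le\la$, and abbreviate
$G=2C_A$, $F=2C_F$, $\tau=2\ve+L$, $\nu=\la-\ka$ and
$A=\cI1=\ka\la-\frac12\ka^2$. Let $M_k=\cI[(\tau-\la+2\ka)^k]$, with $\tau$
held fixed under $\cI$, so that $M_1=\tau A-\frac12\ka\nu^2$. Then
\begin{align}
S_g={}&aG\left[(1+aK)A+abM_1+a^2b^2M_2\right]-a(b\la+e_g)\nonumber\\
&-a^2b^2\left(\tau\la-\tfrac12\la^2\right)-a^2C_Am_g\la^2,\nonumber\\
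S_q={}&aF(A+abM_1)-aB_q\la .
\end{align}
To all orders in $a$, therefore, $\rho$ and $r_1$ are double integrals of
elementary functions, and $r_2$ is a fourfold one. At DL accuracy, for example,
$r_1=2aF\,\cI\Delta$ and $r_2=2a^2FG\,\cI(\Delta\,\cI\Delta)$ at $\ka=\la=L$,
where $\Delta=e^{-aGA}$.

To expand in $a$, define $\cH f=\int_0^\la d\la'f(\min(\ka,\la'),\la')$ and use
\[
\cI(\ka^p\la^q)=\frac1{q+1}\left[\frac{\ka^{p+1}\la^{q+1}}{p+1}
-\frac{\ka^{p+q+2}}{p+q+2}\right].
\]
The coefficient of $u$ in Eq.~(\ref{master}) gives, through $\cO(a^3)$,
\begin{align}
\rho={}&a\,(GA-b\la-e_g)\nonumber\\
&+a^2\big\{-G^2\cI A+Gb(M_1+\cI\la)+c_1\cH A+G(K+e_g-D)A-b^2\tau\la\nonumber\\
&\qquad+\tfrac12[c_2+b^2+G(n_g-m_g)]\la^2+\tfrac12c_5\nu^2
-\tfrac12Gm_g\ka^2\big\}\nonumber\\
&+a^3\big\{\tfrac12G^3\cI(A^2)
-G^2b\,\cI\big(2\tau A+3\ka^2\la-\tfrac12\ka\la^2-\tfrac76\ka^3\big)
+\tfrac12c_3\cH(A^2)\nonumber\\
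&\qquad+Gb^2\,\cI[(\tau+2\ka)^2]-G^2(2K+e_g-D)\cI A
+\tfrac12G^2m_g\cI(\la^2)+c_4\cH(A\la)\nonumber\\
&\qquad+bc_1\big(2\tau\cH A-\tfrac16\ka\nu^3\big)
+c_6\big(\tfrac13\ka\nu^3+\tfrac14\ka^2\nu^2\big)+\tfrac1{24}c_7\ka^4\big\},
\end{align}
where, with $J=G-2F$,
\begin{gather*}
c_1=B_{gg}G-B_\qq J,\qquad c_2=-B_{gg}b-B_\qq(2B_q-b),\qquad
c_3=-B_{gg}G^2-B_\qq J^2,\\
c_4=2B_\qq J(b-B_q),\qquad c_5=Ge_{gg}+Fe_\qq,\\
c_6=FJe_\qq-G^2e_{gg},\qquad c_7=G(Gm_{gg}-Jm_\qq).
\end{gather*}
A gluon emitted by the primary quark has $\ve=\la-\ka$. One more integration of
Eq.~(\ref{master}), followed by Eq.~(\ref{event}), yields
\begin{align}
\frac{r_1}{C_F}={}&a\left(2L^2-3L+\tfrac52-\tfrac{\pi^2}3\right)
+a^2\left[-\tfrac23C_AL^4+\left(C_A+\tfrac{10}3b\right)L^3+Y_2L^2\right]
\nonumber\\
&+a^3\left[\tfrac8{45}C_A^2L^6
-\left(\tfrac3{10}C_A^2+\tfrac{31}{15}C_Ab\right)L^5+Y_3L^4\right]+\dots,\\
\frac{r_2}{C_F}={}&a^2\left[\tfrac23C_AL^4-\left(C_A+\tfrac43b\right)L^3
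+X_2L^2\right]\nonumber\\
&+a^3\left[-\tfrac7{15}C_A^2L^6
+\left(\tfrac45C_A^2+\tfrac{44}{15}C_Ab+\tfrac1{10}c_1\right)L^5+X_3L^4\right]
\nonumber\\
&+a^4\big[\tfrac{43}{210}C_A^3L^8
-\left(\tfrac{83}{210}C_A^3+\tfrac{158}{63}C_A^2b+\tfrac1{18}C_Ac_1
-\tfrac{11}{1260}c_3\right)L^7+X_4L^6\big]+\dots,
\end{align}
with
\begin{align*}
Y_2={}&2(K-D-m_q+2n_g)-3b+\big(\tfrac{\pi^2}3+\tfrac72\big)C_A,\\
Y_3={}&6b^2+\tfrac13C_A(6b-4K+2D+m_q+m_g-2n_g)-\tfrac7{36}(2\pi^2+9)C_A^2,\\
X_2={}&2(D+m_q-m_g-2n_g)+\tfrac32b-\big(\tfrac{\pi^2}3+\tfrac72\big)C_A,\\
X_3={}&C_A\big[\tfrac43(K-D-D_{gg})-\tfrac53m_q+\tfrac23m_g+3n_g
-\tfrac{13}4b\big]-\tfrac43C_FD_\qq\\
&-\tfrac{25}6b^2-\tfrac18c_1+\tfrac12c_2+\tfrac16c_5
+\big(\pi^2+\tfrac{14}3\big)C_A^2,\\
X_4={}&C_A^2\big[-\tfrac75K+\tfrac{14}{15}D+\tfrac{32}{45}D_{gg}+\tfrac45m_q
+\tfrac8{45}m_g-\tfrac{14}9n_g+\tfrac{19}6b\big]+\tfrac{32}{45}C_F^2D_\qq\\
&+C_A\big[\tfrac{55}6b^2+\tfrac1{12}c_1-\tfrac29c_2-\tfrac2{45}c_5\big]
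-\tfrac1{80}c_3\\
&+\tfrac1{180}\big[89bc_1+11c_4+3c_6+c_7-(178\pi^2+581)C_A^3\big].
\end{align*}
For $N_c=3$ and $N_f=5$, Eq.~(\ref{rates}) becomes
\begin{align}
R_4={}&a^2\left[6.222\,L^4-21.48\,L^3-19.47\,L^2+\cO(L)\right]\nonumber\\
&+a^3\left[-29.30\,L^6+208.06\,L^5-2.12\,L^4+\cO(L^3)\right]\nonumber\\
&+a^4\left[72.64\,L^8-891.1\,L^7+1633.9\,L^6+\cO(L^5)\right]+\cO(a^5).
\label{numbers}
\end{align}

The first line can be tested against published values of the exact $a^2$
coefficient. After our three terms are subtracted, the remainder should become
linear in $L$. The first three entries below are converted from the Born rates
of ref.~\cite{DS}, and the others are from ref.~\cite{W}.\footnote{The measure
printed in ref.~\cite{W} has an extra factor of 2. The first-order coefficients
tabulated there at these $\yc$ agree to about $0.3\%$ with the exact rate for
Eq.~(\ref{measure}), so we take the table to refer to that measure.}
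\[
\begin{array}{l|cccccc}
\yc&0.05&0.03&0.02&0.00531&0.00422&0.00335\\ \hline
L&3.571&4.082&4.487&5.814&6.044&6.274\\
\text{exact}&186(1)&441(3)&774(6)&3110(1)&3784(1)&4555(1)\\
\text{remainder}&401&499&584&881&935&985
\end{array}
\]
The slope of the remainder is $224\pm5$ between $\yc=0.02$ and $0.00531$, and
$225\pm3$ between $0.00531$ and $0.00335$. Without our $L^2$ term the two slopes
would differ by 34. This supports the NNDL coefficient, although the test
neglects power corrections.

The remainder also shows that lower towers are still large at these values of
$\yc$. At $\yc=0.00335$ the $L^6$ and $L^5$ terms of Eq.~(\ref{numbers}) nearly
cancel, and the truncated $a^3$ coefficient does not yet have the sign of the
exact one. These entries therefore do not test the second line, and a prediction
in this range requires matching to fixed order. We have not carried out that
numerical study.

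The solution reveals two reasons why the Geneva rates leave the fixed-order
regime so early. First, the algorithm resolves much more secondary radiation
than the Durham algorithm. By Eq.~(\ref{DL}), the DL mean multiplicity of a gluon
branch is $N_g=\sum_k(aG)^k\cI^k1$. At $\ka=\la=L$, the factor $\cI^k1$ is the
volume of the part of $[0,L]^{2k}$ where $\la_1>\dots>\la_k$,
$\ka_1>\dots>\ka_k$ and $\ka_i<\la_i$. The allowed orderings of these $2k$
variables are counted by the Catalan number $(2k)!/[k!(k+1)!]$, and each has
volume $L^{2k}/(2k)!$. Hence
\begin{equation}
\langle n\rangle_{\rm DL}=2+\frac{2C_F}{C_A}(N_g-1),\qquad
N_g=\frac{I_1(2\sqrt{aG}\,L)}{\sqrt{aG}\,L},
\end{equation}
where $I_1$ is a modified Bessel function. The Durham result is
$N_g=\cosh(\sqrt{aG/2}\,L)$ (see ref.~\cite{MSS}), whose growth exponent is
smaller by a factor of $2\sqrt2$.

Second, the argument of $a(t)$ in Eq.~(\ref{master}) reaches $3L$, compared
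with $\ln(1/\yc)$ for Durham jets. This happens already with four jets, when a
barely resolved gluon at large angle splits into a barely resolved pair. The
coupling is then probed at $k_T\sim Q\,\yc^{3/2}$. For $\alpha_s(Q)=0.118$ the
one-loop Landau pole, $3abL=1$, is reached at $\yc\simeq0.017$. This estimate
ignores factors of order one in $k_T$, but it suggests an origin for the large
negative $N_f$ terms that ref.~\cite{SD} found below $\yc\simeq0.02$. It also
warns that hadronization may be important there at the $Z^0$ pole.

For a general renormalization scale $\mu$, one sets $a=\alpha_s(\mu)/2\pi$ and
adds $\ln(\mu^2/Q^2)$ to $t$. Changing $\mu$ alters a DL term at the NNDL level,
so a resummation of only two towers cannot compensate for it, as was stressed
in ref.~\cite{DS}. Here the shift in $t$ provides the compensation, and the
residual $\mu$ dependence begins at order $a^kL^{2k-3}$.

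To summarize, we have resummed all Geneva jet rates at NNDL accuracy with full
color dependence. Transitivity reduces the clustering to a single inherited
energy threshold, and this closes the branching equations. The failure of
recursive safety first appears at the NNDL level, where it can be computed
analytically. The last line of Eq.~(\ref{numbers}) is a prediction for the
small-$\yc$ limit of an $\cO(\alpha_s^4)$ calculation such as that of
ref.~\cite{NNLO}, applied to Geneva jets. The method does not extend to the JADE
and E0 algorithms, in which absorption is not transitive.

\end{document}
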